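\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of Ginzburg--Landau rigidity on the two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Gianocca: for $\gamma>0$ and small $\varepsilon$, every non-constant Ginzburg--Landau critical point $u:S^2\to\mathbb R^3$ of energy at most $8\pi-\gamma$ equals $\sqrt{1-2\varepsilon^2}\,Rx$ with $R\in O(3)$. Two integral identities and the spectral gap of the round sphere force $|u|$ to be constant. Neither a rate of convergence nor bubble-tree theory is needed.
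\end{abstract}

\maketitle

\section{Introduction}
Harmonic spheres are often constructed as limits of critical points of a perturbed Dirichlet energy, a method that goes back to Sacks and Uhlenbeck~\cite{SU}. The perturbation breaks conformal invariance, so some harmonic maps may be missed. Lamm, Malchiodi and Micallef~\cite{LMM} proved that, for $\alpha$ near $1$, rotations are the only degree-one $\alpha$-harmonic maps $S^2\to S^2$ of low energy. H\"orter, Lamm and Micallef~\cite{HLM} obtained the corresponding result for $\varepsilon$-harmonic maps.

We consider the \emph{Ginzburg--Landau} energy
\[
E_\varepsilon(u)=\int_{S^2}\frac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\varepsilon^2},
\qquad u\in H^1(S^2,\mathbb R^3),
\]
and write its Euler--Lagrange equation as
\begin{equation}\label{eq:GL}
-\Delta u=fu,\qquad f:=\frac{1-|u|^2}{\varepsilon^2}.
\end{equation}
Our purpose is a simpler proof of the following result of Gianocca~\cite{G}.

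\begin{theorem}[Rigidity below $8\pi$]\label{thm:main}
For every $\gamma>0$ there is $\varepsilon_0(\gamma)>0$ with the following property. If $0<\varepsilon<\varepsilon_0$ and $u:S^2\to\mathbb R^3$ is a critical point of $E_\varepsilon$ with $E_\varepsilon(u)\le8\pi-\gamma$, then either $u$ is a constant unit vector, or
\[
u(x)=\sqrt{1-2\varepsilon^2}\;Rx,\qquad R\in O(3).
\]
In particular, any sequence of such non-constant critical points with $\varepsilon\to0$ has a subsequence converging smoothly to an orthogonal map.
\end{theorem}

In \cite{G} the constants are excluded in the definition of an admissible sequence, and one has $R\in SO(3)$ up to conjugation, that is, up to a reflection. The subsequence is necessary because every $R$ gives a solution.

The proof in \cite{G}, the only one we know of, starts from the bubble-tree theorem of Lin and Wang~\cite{LW}. An equation for $u/|u|$, Topping's inequality~\cite{T}, the quantitative stability of M\"obius maps~\cite{BMS} and a bootstrap with derivatives of high order then place $u$ within $O(\varepsilon^{4+\eta})$ of a model solution. Finally, the second variation is analysed in vector spherical harmonics.

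We use none of these steps, and show directly that $f\equiv2$. The components of $u$ lie in the kernel of $-\Delta-f$, and those of $x$ lie in the kernel of $-\Delta-2$. We evaluate the quadratic form of each operator on the other map. For solutions near the identity both values turn out to be non-negative, which says that
\[
\int_{S^2}(2-f)\ge0,\qquad \int_{S^2}(f-2)|u|^2\ge0 .
\]
Adding $1-2\varepsilon^2$ times the first inequality to the second gives $-\varepsilon^2\int(f-2)^2\ge0$. This works in a neighbourhood of $(u,f)=(x,2)$ whose size is \emph{independent of $\varepsilon$} (Proposition~\ref{prop:local}). A qualitative compactness argument, which we give in full, is therefore enough to finish.

The barycenter identity \eqref{eq:bary}, and its use to exclude concentration and to select the rotations, are taken from \cite{G} and proved again below. Lemmas~\ref{lem:f}, \ref{lem:poh}(ii) and~\ref{lem:conc} adapt standard arguments; see \cite{BBH}, \cite{BMR} and \cite{SU,S} respectively. Comparing two solutions through scalar quadratic forms is in the spirit of \cite{BO,INSZ}, where the forms are non-negative. Here each has a negative direction, which we control with \eqref{eq:bary}. The bound $\int f\le8\pi$ has the form of Hersch's inequality~\cite{H}, and the link between \eqref{eq:GL} and eigenvalue problems is developed in \cite{KS}. For $\alpha$-harmonic maps, Gao and Zhu~\cite{GZ} have recently proved rigidity results using a scalar operator and a linearised balancing identity.

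\section{Setting and Proof}

\subsection{Preliminaries}
Integrals and norms are over $S^2$ unless indicated otherwise, and $\|\cdot\|_q$ is the $L^q$ norm. The cap $B_r(y)=\{x\in S^2:|x-y|<r\}$ has area $\pi r^2$ for $r\le2$. The first three distinct eigenvalues of $-\Delta$ are $0,2,6$, and the eigenspace for $2$ is spanned by $x_1,x_2,x_3$. Critical points of $E_\varepsilon$ are smooth by elliptic regularity.

Apart from linear elliptic estimates and Sobolev embeddings, we use two classical facts on harmonic maps into $S^2$, that is, solutions of $-\Delta v=|\nabla v|^2v$ with $|v|=1$.

\begin{theorem}[\cite{SU}, \cite{EL}]\label{thm:classical}
\leavevmode
\begin{enumerate}
\item[(i)] A smooth harmonic map $\mathbb R^2\to S^2$ of finite Dirichlet energy extends, through stereographic projection, to a smooth harmonic map $S^2\to S^2$.
\item[(ii)] A harmonic map $v:S^2\to S^2$ is holomorphic or antiholomorphic, and $\frac12\int|\nabla v|^2=4\pi|\deg v|$.
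\end{enumerate}
\end{theorem}

Thus a non-constant harmonic map $v:S^2\to S^2$ of energy below $8\pi$ is a M\"obius map, possibly composed with a reflection. The usual formula for the conformal factor of such a map reads
\begin{equation}\label{eq:mobius}
|\nabla v|^2=\frac{2(1-|a|^2)}{(1-a\cdot x)^2}\qquad\text{for some }a\in\mathbb R^3,\ |a|<1 .
\end{equation}

\subsection{Modulus equation}
Taking the scalar product of \eqref{eq:GL} with $u$ gives
\begin{equation}\label{eq:mod}
|\nabla u|^2-f|u|^2=\tfrac12\Delta|u|^2=-\tfrac{\varepsilon^2}{2}\Delta f .
\end{equation}
At a negative minimum of $f$ the left side would be positive and the right side non-positive. Hence every solution on $S^2$ has $|u|\le1$ and $0\le f\le\varepsilon^{-2}$. A gradient bound improves this to a bound on $f$ that does not involve $\varepsilon$.

\begin{lemma}\label{lem:f}
Let $u$ solve \eqref{eq:GL} with $E_\varepsilon(u)\le8\pi$, and let $0<r\le1$. If $|\nabla u|\le1/r$ on $B_{2r}(y)$, then $f(y)\le C/r^2$ for a universal constant $C$.
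\end{lemma}

\begin{proof}
Let $z$ minimise $|u(x)|^2+|x-y|^2/r^2$ over $x\in S^2$. Comparison with $x=y$ gives $|z-y|\le r$ and $f(y)\le f(z)$. Since $\Delta|x-y|^2=4\,x\cdot y\le4$, we have $\Delta|u|^2(z)\ge-4/r^2$, and \eqref{eq:mod} yields
\[
f(z)|u(z)|^2\le 3/r^2 .
\]
If $|u(z)|\ge\frac12$, we are done. Otherwise $|u|\le\frac34$ on the geodesic disc of radius $r/4$ about $z$. The potential energy of this disc is at most $8\pi$, so $r^2/\varepsilon^2\le C$ and $f(y)\le\varepsilon^{-2}\le C/r^2$.
\end{proof}

\subsection{Barycenter and Pohozaev identities}

\begin{lemma}\label{lem:poh}
\leavevmode
\begin{enumerate}
\item[(i)] Every solution of \eqref{eq:GL} on $S^2$ satisfies
\begin{equation}\label{eq:bary}
\int f^2\,x=0 .
\end{equation}
\item[(ii)] Every solution of \eqref{eq:GL} on $\mathbb R^2$ with finite Ginzburg--Landau energy is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
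Let $g$ be the metric of the domain and $X$ a compactly supported vector field. Multiply \eqref{eq:GL} by $du(X)$ and integrate by parts. Since $fu\cdot du(X)=-\frac{\varepsilon^2}4X(f^2)$, we get
\[
\frac{\varepsilon^2}4\int f^2\operatorname{div}X=\int\Big\langle du\otimes du-\tfrac12|\nabla u|^2g,\ \nabla X\Big\rangle .
\]
The tensor paired with $\nabla X$ is trace-free. On $S^2$ take $X=\nabla x_i$, for which $\nabla X=-x_ig$. This gives (i).

On $\mathbb R^2$ take $X(\xi)=\chi(\xi/L)\,\xi$, where $\chi$ is a cut-off function equal to $1$ on the unit disc. Then $|\nabla X|\le C$, and $\nabla X=g$ for $|\xi|<L$. So $\varepsilon^2\int_{|\xi|<L}f^2$ is at most a constant times the energy in $\{|\xi|\ge L\}$. Letting $L\to\infty$ gives $f\equiv0$, and then $\nabla u\equiv0$ by \eqref{eq:mod}.
\end{proof}

\subsection{Closeness to rotations}
In this subsection $\gamma>0$ is fixed, $\varepsilon_n\to0$, and $u_n$ is a critical point of $E_{\varepsilon_n}$ with $E_{\varepsilon_n}(u_n)\le8\pi-\gamma$. We write $f_n=(1-|u_n|^2)/\varepsilon_n^2$. Constants may depend on the sequence, but not on $n$.

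\begin{lemma}[Cost of concentration]\label{lem:conc}
If $p_n\to p$ and $|\nabla u_n(p_n)|\to\infty$, then
\[
\liminf_{n\to\infty}\frac12\int_{B_\rho(p)}|\nabla u_n|^2\ge4\pi\qquad\text{for every }\rho\in(0,1).
\]
\end{lemma}

\begin{proof}
Pass to a subsequence realising the lower limit. Let $y_n$ maximise $(\rho-|y-p|)\,|\nabla u_n(y)|$ over $y\in B_\rho(p)$, and put
\[
d_n=\rho-|y_n-p|,\qquad r_n=|\nabla u_n(y_n)|^{-1}.
\]
Then $d_n/r_n\to\infty$, and $|\nabla u_n|\le2/r_n$ on $B_{d_n/2}(y_n)\subset B_\rho(p)$. By Lemma~\ref{lem:f}, $r_n^2f_n\le C$ on $B_{d_n/4}(y_n)$ for large $n$.

Define $U_n(\xi)=u_n(\exp_{y_n}(r_n\xi))$ for $|\xi|<d_n/(4r_n)$. These maps solve \eqref{eq:GL} with parameter $\eta_n=\varepsilon_n/r_n$ and energy at most $8\pi$, for metrics converging locally smoothly to the flat one. The coefficients $F_n=(1-|U_n|^2)/\eta_n^2$ are the rescalings of $r_n^2f_n$, so they are bounded. By interior $W^{2,4}$ estimates, along a subsequence $U_n\to U$ in $C^1_{\rm loc}(\mathbb R^2)$, $F_n\rightharpoonup F$ weakly-$*$, and $\eta_n\to\eta\in[0,\infty]$. The limit satisfies
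\[
-\Delta U=FU,\qquad |U|\le1,\qquad|\nabla U(0)|=1 .
\]
If $\eta=\infty$, then $F=0$, contradicting Liouville's theorem. If $0<\eta<\infty$, then $U$ contradicts Lemma~\ref{lem:poh}(ii). Hence $\eta=0$, so $|U|=1$ and therefore $F=|\nabla U|^2$. Thus $U$ is a smooth non-constant harmonic map of finite energy. By Theorem~\ref{thm:classical} its energy is at least $4\pi$, and Fatou's lemma gives the claim.
\end{proof}

\begin{proposition}[Compactness]\label{prop:compact}
Along a subsequence, one of the following holds:
\begin{enumerate}
\item[(a)] $f_n\to0$ in $L^2$;
\item[(b)] $f_n\to2$ in $H^1$, and $u_n\to Rx$ uniformly for some $R\in O(3)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The gradients are bounded.} If not, a subsequence satisfies the hypothesis of Lemma~\ref{lem:conc} at some point $p$. No further subsequence can do so at a second point, since this would cost energy $8\pi$. So $\nabla u_n$ is bounded on compact subsets of $S^2\setminus\{p\}$, and by Lemma~\ref{lem:f} so is $f_n$. Now \eqref{eq:bary} gives
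\[
\int f_n^2=\int f_n^2\,(1-2\,x\cdot p)\le3\int_{\{x\cdot p\le1/2\}}f_n^2\le C .
\]
By \eqref{eq:GL}, $u_n$ is then bounded in $H^2\subset W^{1,4}$. Hence $\int_{B_\rho(p)}|\nabla u_n|^2\le C\rho$ with $C$ independent of $\rho$, contradicting Lemma~\ref{lem:conc}.

\smallskip
\emph{Convergence.} By Lemma~\ref{lem:f}, $f_n$ is now uniformly bounded, so $u_n$ is bounded in $W^{2,4}$. Multiply \eqref{eq:mod} by $\Delta f$ and integrate, using $f|u|^2=f-\varepsilon^2f^2$:
\[
\frac{\varepsilon^2}2\int(\Delta f)^2+\int(1-2\varepsilon^2f)|\nabla f|^2=\int\nabla f\cdot\nabla|\nabla u|^2 .
\]
For large $n$ it follows that
\begin{equation}\label{eq:H1}
\|\nabla f_n\|_2\le2\,\big\|\nabla|\nabla u_n|^2\big\|_2\le C .
\end{equation}
So along a subsequence $f_n\to f_\infty$ in $L^2$ and $u_n\to v$ in $C^1$. By \eqref{eq:GL}, also $u_n\to v$ in $H^2$. Since $|v|=1$ and $-\Delta v=f_\infty v$, the map $v$ is harmonic and $f_\infty=|\nabla v|^2$.

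\smallskip
\emph{The limit.} If $v$ is constant, (a) holds. Otherwise $f_\infty$ is given by \eqref{eq:mobius}, because $v$ has energy below $8\pi$. If $a\ne0$, pairing $x$ with $-x$ shows that $\int f_\infty^2\,(a\cdot x)>0$, whereas \eqref{eq:bary} passes to the limit. So $a=0$, $f_\infty=2$, and $v$ is an isometry. The convergence in $C^1$ and $H^2$ gives $|\nabla u_n|^2\to2$ in $H^1$. Then $\|\nabla f_n\|_2\to0$ by \eqref{eq:H1}, which proves (b).
\end{proof}

\subsection{Critical points near a rotation are rotations}
The next statement is the main step. Its proof uses only \eqref{eq:GL} and \eqref{eq:bary}.

\begin{proposition}[Local rigidity]\label{prop:local}
There is a universal $\delta>0$ with the following property. If $0<\varepsilon\le\frac12$ and $u$ solves \eqref{eq:GL} with
\[
\|u-x\|_2+\|f-2\|_{H^1}\le\delta,
\]
then $u(x)=\sqrt{1-2\varepsilon^2}\,Rx$ for some $R\in SO(3)$.
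\end{proposition}

\begin{proof}
All constants in this proof are universal. Let $Mx$ be the $L^2$ projection of $u$ onto the linear maps. Then $|M-I|\le C\delta$, so $M$ is invertible for small $\delta$. Set
\[
w=M^{-1}u-x,\qquad h=f-2 .
\]
Each component of $w$ is orthogonal to $x_1,x_2,x_3$. Since $-\Delta-f$ annihilates $M^{-1}u$ and $-\Delta x=2x$,
\begin{equation}\label{eq:w}
-\Delta w-fw=hx .
\end{equation}

\smallskip
\emph{The mean of $w$ is negligible.} Testing \eqref{eq:w} with $hx$, and using $\|f\|_2\le C$ and $H^1\subset L^4$, we find
\[
\|h\|_2^2\le C\|h\|_{H^1}\|w\|_{H^1}\le C\delta\|w\|_{H^1}.
\]
As $f^2=4+4h+h^2$, identity \eqref{eq:bary} says that $\int hx=-\frac14\int h^2x$. Integrating \eqref{eq:w} therefore gives
\[
\Big|2\int w\Big|=\Big|\frac14\int h^2x-\int hw\Big|\le C\delta\|w\|_{H^1}.
\]
Apart from its mean, $w$ contains only spherical harmonics with eigenvalue at least $6$. Hence $\|w\|_2^2\le\frac16\|\nabla w\|_2^2+C\delta^2\|w\|_{H^1}^2$, and for small $\delta$
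\begin{equation}\label{eq:gap}
\|w\|_2^2\le\tfrac13\|\nabla w\|_2^2 .
\end{equation}

\smallskip
\emph{Two identities.} The quadratic form of a symmetric operator is unchanged when an element of its kernel is added to the argument. Apply this to $-\Delta-f$ with $w=M^{-1}u-x$, and to $-\Delta-2$ with $Mw=u-Mx$:
\begin{align}
\int\big(|\nabla w|^2-f|w|^2\big)&=\int\big(|\nabla x|^2-f|x|^2\big)=-\int h,\label{eq:Q1}\\
\int\big(|\nabla(Mw)|^2-2|Mw|^2\big)&=\int\big(|\nabla u|^2-2|u|^2\big)=\int h|u|^2 .\label{eq:Q2}
\end{align}
Since $\|h\|_2+|M-I|\le C\delta$, both left sides differ from $\|\nabla w\|_2^2-2\|w\|_2^2$ by at most $C\delta\|w\|_{H^1}^2$. By \eqref{eq:gap}, both are at least $(\frac13-C\delta)\|\nabla w\|_2^2$, which is non-negative for small $\delta$.

Add $1-2\varepsilon^2$ times \eqref{eq:Q1} to \eqref{eq:Q2}. As $|u|^2=1-2\varepsilon^2-\varepsilon^2h$, we obtain
\[
0\le\int h\,\big(|u|^2-(1-2\varepsilon^2)\big)=-\varepsilon^2\int h^2 .
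\]
Thus $f\equiv2$. Then $-\Delta u=2u$, so $u=Mx$, and $|Mx|^2=1-2\varepsilon^2$ on $S^2$. Hence $M/\sqrt{1-2\varepsilon^2}$ is orthogonal. Its determinant is positive because $M$ is close to $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that no $\varepsilon_0$ works for some $\gamma>0$. Then there are $\varepsilon_n\to0$ and critical points $u_n$ with $E_{\varepsilon_n}(u_n)\le8\pi-\gamma$, none of which has either of the stated forms. Pass to the subsequence given by Proposition~\ref{prop:compact}.

In case (b), Proposition~\ref{prop:local} applies to the solution $R^{-1}u_n$ for large $n$, a contradiction.

In case (a), let $\bar u_n$ be the mean of $u_n$. We have $f_n\ge0$, and $\int f_nu_n=0$ by \eqref{eq:GL}. With the Sobolev--Poincar\'e inequality this gives
\[
\int|\nabla u_n|^2=\int f_n|u_n|^2\le\int f_n|u_n-\bar u_n|^2\le C\|f_n\|_2\int|\nabla u_n|^2 .
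\]
So $u_n$ is constant for large $n$, and \eqref{eq:GL} forces $|u_n|=1$ or $u_n=0$. The first is excluded by the choice of $u_n$, and the second by $E_{\varepsilon_n}(0)=\pi/\varepsilon_n^2\to\infty$.

This proves the classification. The last assertion of the theorem follows from the compactness of $O(3)$.
\end{proof}

\end{document}
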